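# Whiskered KAM tori of conformally symplectic maps: a short proof by deflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the a-posteriori theorem of Calleja, Celletti and de la Llave on whiskered tori. Subtracting an explicit matrix of rank at most $2d$ from the derivative makes the linearized operator invertible without loss of domain. Newton's method then runs on the torus and the parameter alone, with no bundles, frames or hyperbolicity constants to update. The proof also gives the sharp dependence of the distance estimate on the conformal factor.

## 1. Introduction

Let $f_\mu$ be an analytic family of maps with $f_\mu^*\Omega=\lambda\Omega$, where $\Omega$ is symplectic and $0<\lambda<1$. Let $\omega$ be Diophantine, and write $u^+(\theta)=u(\theta+\omega)$. Calleja, Celletti and de la Llave [1] proved that near every sufficiently accurate, nondegenerate, approximately whiskered solution of
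$$f_\mu\circ K=K^+$$
there is a true whiskered solution. The stable and unstable bundles need not be trivial, nor the dynamics on them reducible.

**Previous work.** To my knowledge, the proof in [1], summarized in [2], is the only one available. It combines the "automatic reducibility" of Lagrangian tori [3, 4] with the method of Fontich, de la Llave and Sire [5] for symplectic whiskered tori. At every Newton step it does the following:

1. It corrects the splitting to an exactly invariant one by a nonlinear fixed point argument.
2. It builds a frame of the new center bundle and approximately reduces the cocycle in that frame.
3. It solves the three projected equations.
4. It re-estimates the projections, the hyperbolicity constants and the twist.

Other approaches treat different settings. The recent Hamiltonian theorem [6] also iterates on both the torus and its bundles. Canadell and Haro [7] use normal hyperbolicity instead of symplectic geometry, so their estimates degenerate as $\lambda\to1$. Berti and Bolle [8] decouple the tangential and normal equations of a Hamiltonian system by symplectic coordinates rebuilt at each step. Alazard and Shao [9] replace Newton's method by paradifferential calculus for full-dimensional Hamiltonian tori of finite smoothness.

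**What is new.** We replace items 1–4 by one formula. Let $J$ be the matrix of $\Omega$, and put $A=Df_\mu\circ K$, $X=DK$ and $Y=X^{\mathsf T}(J\circ K)$. Up to the invariance error,
$$AX=X^+,\qquad Y^+A=\lambda Y,\qquad YX=0 .$$
Thus $X$ and $Y$ act as right and left eigenvectors, and they cause all the small divisors. We remove them by setting
$$\hat A=A-X^+P-UY,$$
where the matrices $P$ and $U$ are chosen **once**, at the initial torus. The operator $w\mapsto w^+-\hat Aw$ has a bounded inverse, and by a Neumann series it keeps one for all nearby tori. Up to a quadratic error, Newton's equation $\Delta^+-A\Delta=g$ is solved by $\Delta=w+X\xi$, where
$$y^+-\lambda y=Y^+g,\qquad w^+-\hat Aw=g+Uy,\qquad \xi^+-\xi=Pw. \tag{1}$$

Consequently the induction only has to keep the torus close to the initial one and the error small. The torus is constructed without any perturbation theory for invariant splittings. Its splitting is obtained afterwards from two Riesz projections. One rate condition of [1] turns out to be unnecessary.

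The subtraction is an analogue of Wielandt deflation in linear algebra [10]. I have not seen it used for this purpose. The remaining ingredients are classical and are credited and proved below. Only textbook facts are used without proof.

## 2. Statement

Let $\mathcal M=\mathbb T^n\times\mathcal O$, with $\mathcal O\subset\mathbb R^n$ open, carry an analytic symplectic form $\Omega_x(u,v)=u^{\mathsf T}J(x)v$. It need not be exact. Let $f_\mu:\mathcal M\to\mathcal M$, $\mu\in\mathbb R^d$, $d\le n$, be a real analytic family with $f_\mu^*\Omega=\lambda\Omega$ and $0<\lambda<1$. Assume
$$|e^{2\pi ik\cdot\omega}-1|\ge\nu^{-1}|k|^{-\tau}\qquad(0\ne k\in\mathbb Z^d),$$
where $|k|=\sum|k_i|$. By Dirichlet's theorem, $\tau\geq1$.

Let $\mathcal A_r$ be the space of functions continuous on $\mathbb T^d_r=\{|\operatorname{Im}\theta_i|\le r\}$ and holomorphic inside, with the supremum norm $\|\cdot\|_r$. Put $\mathcal A_0=C(\mathbb T^d)$. All data and unknowns are real on $\mathbb T^d$. We write $\langle g\rangle$ for the average, and $\mathcal R_\lambda g$ for the zero-average solution of $u^+-\lambda u=g-\langle g\rangle$. The operator $\mathcal R_1$ is defined likewise. For $0<t\le1$ put
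$$\kappa(t)=\min\{(1-\lambda)^{-1},\,t^{-\tau}\},\qquad \ell(t)=t^{-\tau}\kappa(t).$$
Then $\ell(t)\ge\kappa(t)/t\geq 1/t$ and $\ell(t/2)\le4^\tau\ell(t)$.

To a pair $(K,\mu)$ we attach
$$e=f_\mu\circ K-K^+,\quad A=Df_\mu\circ K,\quad B=\partial_\mu f_\mu\circ K,\quad X=DK,\quad Y=X^{\mathsf T}(J\circ K).$$
A subscript $0$ refers to the initial pair $(K_0,\mu_0)$, and $J_0=J\circ K_0$.

For an invertible matrix function $\Gamma\in\mathcal A_r$, define $\Gamma^{(0)}=I$ and $\Gamma^{(j+1)}(\theta)=\Gamma(\theta+j\omega)\Gamma^{(j)}(\theta)$ for $j\in\mathbb Z$. A *trichotomy* for $\Gamma$ consists of complementary projections $\Pi_s,\Pi_c,\Pi_u\in\mathcal A_r$ with $\Gamma\Pi_\sigma=\Pi_\sigma^+\Gamma$, and positive rates
$$\lambda_-<\lambda_c^-\le\lambda_c^+<\lambda_+,\qquad\lambda_-<1<\lambda_+,$$
such that for $j\ge0$
$$\begin{aligned}
\|\Gamma^{(j)}\Pi_s\|_r&\le C_0\lambda_-^{j}, &\|\Gamma^{(j)}\Pi_c\|_r&\le C_0(\lambda_c^+)^{j},\\
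\|\Gamma^{(-j)}\Pi_u\|_r&\le C_0\lambda_+^{-j}, &\|\Gamma^{(-j)}\Pi_c\|_r&\le C_0(\lambda_c^-)^{-j}.
\end{aligned}\tag{2}$$
Since the rates are separated, these growth bounds characterize the ranges $E^s,E^c,E^u$ of the projections.

**(H1)** $K_0\in\mathcal A_\rho$ and $\|e_0\|_\rho\le\mathcal E$. The real $\eta$-neighborhood of $K_0(\mathbb T^d)$ lies in $\mathcal M$. For $|\mu-\mu_0|\le\eta$, both $f_\mu$ and $J$ extend holomorphically to the complex $\eta$-neighborhood $\mathcal U$ of $K_0(\mathbb T^d_\rho)$. There $J$, $J^{-1}$, $DJ$ and the first two derivatives of $f$ in $(x,\mu)$ are bounded.

**(H2)** There are complementary projections $\Pi_s,\Pi_c,\Pi_u\in\mathcal A_\rho$ with $\|\Pi_\sigma^+A_0\Pi_{\sigma'}\|_\rho\le\mathcal E_h$ for $\sigma\ne\sigma'$.

**(H3)** They give a trichotomy for $\Lambda=\sum_\sigma\Pi_\sigma^+A_0\Pi_\sigma$ on $\mathbb T^d_\rho$, with $\lambda_c^-\le\lambda$.

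**(H4)** $\dim E^c=2d$.

**(H5)** The matrices $X_0$ and $N=(X_0^{\mathsf T}X_0)^{-1}$ are bounded on $\mathbb T^d_\rho$, and the matrix $\mathcal S$ below is invertible.

Let $V$ be the matrix denoted $(J^c)^{-1}X_0N$ in [1]: its columns lie in $E^c$, and $v^{\mathsf T}J_0V=v^{\mathsf T}X_0N$ for all $v\in E^c$. Let the $d\times2n$ matrices $P,Q$ give the coordinates in the frame $[\Pi_cX_0\,|\,V]$ of $E^c$:
$$\Pi_c=\Pi_cX_0P+VQ. \tag{3}$$
Lemma 3 shows that $V,P,Q$ are well defined. Put
$$S=(NX_0^{\mathsf T})^+(A_0V-\lambda V^+),\qquad \tilde A_1=P^+B_0,\qquad\tilde A_2=Q^+B_0,\qquad W=\mathcal R_\lambda\tilde A_2,$$
$$\mathcal S=\begin{pmatrix}\langle S\rangle&\langle SW\rangle+\langle\tilde A_1\rangle\\(\lambda-1)I&\langle\tilde A_2\rangle\end{pmatrix}.$$

Let $\rho_*=\min\{1,\rho/2\}$. **Constants** depend only on $n,\nu,\tau,\eta,C_0$, the four rates, the bounds on $f$ and $J$ in (H1), and upper bounds for $\|X_0\|_\rho$, $\|N\|_\rho$, $|\mathcal S^{-1}|$ and $\kappa(\rho_*)$.

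**Theorem.** *There are constants $\varepsilon_*,C>0$ with the following property. Assume (H1)–(H5), let $0<\delta\le\rho_*$, and suppose*
$$\mathcal E_h+\ell(\delta)^2\mathcal E\le\varepsilon_* .$$
*Then there is a solution of $f_{\mu_e}\circ K_e=K_e^+$ with*
$$\|K_e-K_0\|_{\rho-\delta}\le C\ell(\delta)\mathcal E,\qquad|\mu_e-\mu_0|\le C\mathcal E. \tag{4}$$
*Moreover, $Df_{\mu_e}\circ K_e$ has a trichotomy on $\mathbb T^d_{\rho-\delta}$ with constant at most $C$. Its projections, in the norm $\|\cdot\|_{\rho-\delta}$, and its four rates differ from the given ones by at most $C(\ell(\delta)\mathcal E+\mathcal E_h)$.*

**Relation to the statement in [1].** For given $\lambda$, use $\kappa\le(1-\lambda)^{-1}$. The smallness condition then follows from $\mathcal E_h\le\mathcal E_h^*$ and $\mathcal E\le\delta^{2\tau}\mathcal E^*$, and $\ell(\delta)$ may be replaced by $\delta^{-\tau}$ in every conclusion. This is the main theorem of [1], with exponent $\alpha=\tau$.

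Using $\kappa(t)\le t^{-\tau}$ instead gives a statement uniform as $\lambda\to1$, with threshold $\delta^{4\tau}$ and loss $\delta^{-2\tau}$. Although [1] does not list $\lambda$ among the arguments of its constants, Section 7 shows that the constant in its bound $C\mathcal E\delta^{-\tau}$ must depend on $\lambda$.

We have also made some conventions of [1] explicit.

- The two center rates are interchanged in its printed definition of trichotomy, and (2) is the consistent reading. Our $C_0$ absorbs the norms of the projections.
- Of its hypothesis (H3′), we keep only $\lambda_c^-\le\lambda$.
- It uses $[X_0\,|\,V]$ as a frame of $E^c$, although $X_0$ only lies near $E^c$, so we project. Our proof is unaffected by changes of size $O(\mathcal E_h+\ell(\delta)\mathcal E)$ in $S,\tilde A_1,\tilde A_2$.
- Its conclusion is on the strip $\rho-2\delta$, which presupposes $\delta\le\rho/2$. Values $\delta>1$ reduce to $\delta=1$, with constants depending on $\rho$.

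## 3. Two standard estimates

**Lemma 1** (Rüssmann [11]). *For $0<t\le\min\{1,r\}$,*
$$\|\mathcal R_1g\|_{r-t}\le Ct^{-\tau}\|g\|_r,\qquad\|\mathcal R_\lambda g\|_{r-t}\le C\kappa(t)\|g\|_r .$$

*Proof.* The points $\zeta_k=e^{2\pi ik\cdot\omega}$ with $|k|\le m$ are $\nu^{-1}(2m)^{-\tau}$-separated on the unit circle and include $1$. Since $\sum j^{-2}<\infty$, it follows that $\sum_{0<|k|\le m}|\zeta_k-1|^{-2}\le Cm^{2\tau}$. Hence
$$\sum_{k\ne0}\frac{e^{-4\pi t|k|}}{|\zeta_k-1|^2}\le 4\pi t\int_0^\infty e^{-4\pi tm}\,Cm^{2\tau}\,dm\le Ct^{-2\tau}.$$
Parseval's identity on the $2^d$ tori $\operatorname{Im}\theta_i=\pm r$ gives $\sum|\hat g_k|^2e^{4\pi r|k|}\le C\|g\|_r^2$. The Fourier coefficients of $\mathcal R_1g$ are $\hat g_k/(\zeta_k-1)$, so Cauchy–Schwarz gives the first bound.

The same bound holds for $\mathcal R_\lambda$, because $|\zeta_k-1|\le2|\zeta_k-\lambda|$. A geometric series also gives $\|\mathcal R_\lambda g\|_r\le2(1-\lambda)^{-1}\|g\|_r$. ∎

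We will fix a small constant $\gamma\le\min\{1,\eta/4\}$, and then choose $\varepsilon_*\le\gamma$. The constants $C$ are independent of both choices. Call $(K,\mu)$ *$r$-admissible* if
$$\|K-K_0\|_r+\|X-X_0\|_r+|\mu-\mu_0|\le\gamma\qquad\text{and}\qquad\|e\|_r\le\gamma .$$

The next lemma is the usual geometric input of the parameterization method [3, 4].

**Lemma 2.** *For an $r$-admissible pair and $0<t\le\min\{1,r\}$, we have $AX=X^++De$ and*
$$\|De\|_{r-t}+\|Y^+A-\lambda Y\|_{r-t}+\|YX\|_{r-t}\le C\ell(t)\|e\|_r .$$

*Proof.* The identity is the derivative of $f_\mu\circ K=K^++e$. The relation $A^{\mathsf T}J(K^++e)A=\lambda J(K)$ holds on $\mathbb T^d$, hence on the strip. Multiplying it by $X^{\mathsf T}$ gives
$$(X^++De)^{\mathsf T}J(K^++e)A=\lambda Y .$$
By Cauchy's estimate, $De$ and $Y^+A-\lambda Y$ are therefore bounded by $Ct^{-1}\|e\|_r$ on $\mathbb T^d_{r-t/2}$. So is
$$(YX)^+-\lambda YX=(Y^+A-\lambda Y)X-Y^+De .$$

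By Lemma 1, it remains to show that $\langle YX\rangle=0$. The matrix $YX$ represents the closed form $K^*\Omega$. The map $f_\mu\circ K=K^++e$ is homotopic to $K$, so $\lambda[K^*\Omega]=[K^*\Omega]$ in de Rham cohomology. Thus $K^*\Omega$ is exact, and its coefficients have zero average. ∎

## 4. The deflated operator

Put $\Pi_h=\Pi_s+\Pi_u$, and define the transfer operator of a matrix function $\Gamma$ by $(\mathcal T_\Gamma w)^+=\Gamma w$. Then $\mathcal T_\Gamma^jw$ is a translate of $\Gamma^{(j)}w$, and $\mathcal T_\Lambda$ commutes with each $\Pi_\sigma$. By (2),
$$(I-\mathcal T_\Lambda\Pi_h)^{-1}=\sum_{j\ge0}\mathcal T_\Lambda^j\Pi_s+\Pi_c-\sum_{j<0}\mathcal T_\Lambda^j\Pi_u .$$
So the operator $H_*w=w^+-\Lambda\Pi_hw$ has an inverse of norm at most $C$ on every $\mathcal A_r$ with $0\le r\le\rho$.

Let $r_0=\rho-\delta/2$ and $U=A_0V$. Write $F\approx G$ if $|F-G|\le C\gamma$ on the strip under consideration.

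**Lemma 3.** *If $\gamma$ is small, then $V,P,Q$ are well defined elements of $\mathcal A_{r_0}$ of norm at most $C$. For every $r$-admissible pair with $r\le r_0$, the matrix $\hat A=A-X^+P-UY$ satisfies, on $\mathbb T^d_r$,*
$$\hat A\approx\Lambda\Pi_h,\qquad\text{and also}\qquad Y^+U\approx\lambda I,\qquad P^+U\approx S,\qquad Y\approx Q. \tag{5}$$
*Hence $Hw=w^+-\hat Aw$ has an inverse of norm at most $C$ on every $\mathcal A_{r'}$ with $0\le r'\le r$.*

*Proof.* The last claim follows from (5) by a Neumann series around $H_*$. Since $(A,X,Y)\approx(A_0,X_0,Y_0)$, it suffices to treat the initial pair on $\mathbb T^d_{r_0}$. There (H2) and Lemma 2 give
$$A_0\approx\Lambda,\qquad\Lambda X_0\approx X_0^+,\qquad F:=Y_0^+\Lambda-\lambda Y_0\approx0,\qquad Y_0X_0\approx0 .$$

*(a) $\Pi_cX_0\approx X_0$ and $Y_0\Pi_c\approx Y_0$.* The first relation holds because $H_*(\Pi_hX_0)=\Pi_h^+(X_0^+-\Lambda X_0)\approx0$.

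For the second, put $Z_j=\lambda^{-j}Y_0(\cdot+j\omega)\Lambda^{(j)}$. Then
$$Z_{j+1}-Z_j=\lambda^{-j-1}F(\cdot+j\omega)\Lambda^{(j)} .$$
By (2), $Z_j\Pi_s\to0$ and $Z_{-j}\Pi_u\to0$ as $j\to\infty$. Telescoping gives
$$\|Y_0\Pi_s\|\le\frac{C_0\|F\|}{\lambda-\lambda_-},\qquad\|Y_0\Pi_u\|\le\frac{C_0\|F\|}{\lambda_+-\lambda}.$$
Both are at most $C\gamma$, since $\lambda_c^-\le\lambda<1$.

*(b) The matrices $V,P,Q$.* Let $V'$ be any bounded $2n\times d$ matrix function with columns in $E^c$ and $Y_0V'\approx I$. Put $M=[\Pi_cX_0\,|\,V']$. Then
$$G:=M^{\mathsf T}J_0M\approx\begin{pmatrix}0&I\\-I&V'^{\mathsf T}J_0V'\end{pmatrix}$$
has a bounded inverse. By (H4), $M$ is a frame of $E^c$, and $\Omega$ is nondegenerate on $E^c$. The coordinates of $\Pi_c$ in this frame are given by the bounded matrix $G^{-1}M^{\mathsf T}J_0\Pi_c$.

By (a), we may take $V'=\Pi_cJ_0^{-1}X_0N$. This shows that $V=MG^{-1}M^{\mathsf T}X_0N$ is well defined and bounded. Moreover,
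$$Y_0V\approx(\Pi_cX_0)^{\mathsf T}J_0V=(\Pi_cX_0)^{\mathsf T}X_0N\approx I .$$
So we may also take $V'=V$, which defines and bounds $P$ and $Q$.

*(c) The relations (5).* Multiplying (3) by $Y_0$ gives $Y_0\approx Q$. Hence $\Pi_c\approx X_0P+VY_0$, and
$$\hat A\approx A_0(I-X_0P-VY_0)\approx\Lambda\Pi_h,\qquad Y_0^+U\approx\lambda Y_0V\approx\lambda I .$$
Finally, $U\approx\Lambda V=\Pi_c^+\Lambda V$, so
$$U\approx\Pi_c^+U\approx X_0^+P^+U+\lambda V^+ .$$
Multiplying by $(NX_0^{\mathsf T})^+$ gives $S\approx P^+U$. ∎

## 5. Construction of the torus

**Lemma 4** (Newton step). *Let $\gamma$ be small and $\rho-\delta\le r-t<r\le r_0$. Let $(K,\mu)$ be $r$-admissible, put $\epsilon=\|e\|_r$, and assume $\ell(t)\epsilon\le\gamma$. Then there are $\Delta$ and $\beta$ such that*
$$\|\Delta\|_{r-t}+t\|D\Delta\|_{r-t}\le C\ell(t)\epsilon,\qquad|\beta|\le C\epsilon,$$
*and the error $e'$ of $(K+\Delta,\mu+\beta)$ satisfies $\|e'\|_{r-t}\le C\ell(t)^2\epsilon^2$.*

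*Proof.* For $b,\beta\in\mathbb R^d$, put $g=e+B\beta$ and
$$y=b+\mathcal R_\lambda(Y^+g),\qquad w=H^{-1}(g+Uy),\qquad\xi=\mathcal R_1(Pw),\qquad\Delta=w+X\xi .$$
These functions solve (1) provided that
$$\langle Pw\rangle=0,\qquad(\lambda-1)b+\langle Y^+g\rangle=0. \tag{6}$$

*Choice of $b$ and $\beta$.* The system (6) is real and affine in $(b,\beta)$. Since $r\ge\rho_*$, Lemma 1 gives $\|\mathcal R_\lambda u\|_0\le C\|u\|_r$. Therefore
$$\|y\|_0+\|w\|_0\le C(\epsilon+|b|+|\beta|).$$
In particular, the constant term of (6) is $O(\epsilon)$.

To find its linear part, drop $e$ from $g$ and multiply $w^+=\hat Aw+B\beta+Uy$ by $P^+$. Since $P=P\Pi_c$, we have $P^+\hat A\approx P^+\Lambda\Pi_h=0$. By (5) and $B\approx B_0$, the following hold on $\mathbb T^d$ up to errors $C\gamma(|b|+|\beta|)$:
$$Y^+g=\tilde A_2\beta,\qquad y=b+W\beta,\qquad(Pw)^+=Sy+\tilde A_1\beta .$$
Thus the linear part of (6) is $\mathcal S+O(\gamma)$. For small $\gamma$, the system has a solution with $|b|+|\beta|\le C\epsilon$.

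With this choice, Lemmas 1 and 3 give
$$\|y\|_{r-t/3}+\|w\|_{r-t/3}\le C\kappa(t)\epsilon,\qquad\|\xi\|_{r-2t/3}\le C\ell(t)\epsilon .$$
Together with Cauchy's estimate, this gives the bounds on $\Delta$.

*The new error.* Put $z=Yw-y$. The second equation of (1) reads
$$g+Aw-w^+=X^+Pw+Uz. \tag{7}$$
The third equation and $AX=X^++De$ give $AX\xi-(X\xi)^+=-X^+Pw+(De)\xi$. Adding the two identities,
$$e+B\beta+A\Delta-\Delta^+=Uz+(De)\xi. \tag{8}$$

To estimate $z$, multiply (7) by $Y^+$ and use the first equation of (1):
$$z^+=(\lambda I-Y^+U)z+\big[(Y^+A-\lambda Y)-(YX)^+P\big]w .$$
By (5), $\|\lambda I-Y^+U\|_r\le\frac12$. By Lemma 2, the bracket is at most $C\ell(t)\epsilon$ on $\mathbb T^d_{r-t}$. Since $z^+$ and $z$ have the same norm,
$$\|z\|_{r-t}\le C\ell(t)^2\epsilon^2 .$$

The term $(De)\xi$ obeys the same bound. Finally, $e'$ differs from (8) by a Taylor remainder of size $C(\|\Delta\|_{r-t}+|\beta|)^2$. Taylor's formula applies because all points involved are within $C\gamma<\eta$ of $(K_0(\theta),\mu_0)$. ∎

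**Iteration.** Fix $\gamma$ so that Lemmas 3 and 4 hold. Put $t_j=2^{-j-2}\delta$ and $r_{j+1}=r_j-t_j$. Then $r_j\downarrow\rho-\delta$ and $\ell(t_j)\le C4^{\tau j}\ell(\delta)$.

We claim that Lemma 4 successively produces $r_j$-admissible pairs $(K_j,\mu_j)$ with
$$\epsilon_j:=\|e_j\|_{r_j}\le32^{-\tau j}\mathcal E .$$
This holds for $j=0$. If it holds up to $j$, then
$$\ell(t_i)^2\epsilon_i\le C2^{-i}\varepsilon_*\qquad(i\le j).$$
For small $\varepsilon_*$, Lemma 4 applies and gives $\epsilon_{j+1}\le C\varepsilon_*\epsilon_j\le32^{-\tau}\epsilon_j$. The total change of $(K,X,\mu)$ is at most $C\sum_{i\le j}\ell(t_i)^2\epsilon_i\le C\varepsilon_*\le\gamma$. This proves the claim.

Since $\sum\ell(t_j)\epsilon_j\le C\ell(\delta)\mathcal E$ and $\sum\epsilon_j\le2\mathcal E$, the pairs converge on $\mathbb T^d_{\rho-\delta}$ to an exact solution satisfying (4).

## 6. The invariant splitting

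We use the spectral description of hyperbolicity that goes back to Mather [12]; see also [13].

The matrix $\Gamma=Df_{\mu_e}\circ K_e$ is invertible, because $\Gamma^{\mathsf T}J(K_e^+)\Gamma=\lambda J(K_e)$. By (4) and (H2),
$$a:=\|\Gamma-\Lambda\|_{\rho-\delta}\le C(\ell(\delta)\mathcal E+\mathcal E_h).$$
We may assume $a>0$. Consider $\mathcal T_\Gamma$ and $\mathcal T_\Lambda$ on the complex Banach space $\mathcal A_{\rho-\delta}(\mathbb C^{2n})$. Their difference has norm $a$.

Let $(p,q,\Pi)$ be either $(\lambda_-,\lambda_c^-,\Pi_s)$ or $(\lambda_c^+,\lambda_+,\Pi_s+\Pi_c)$. For $p<|\zeta|<q$, the bounds (2) give
$$R_0(\zeta):=(\zeta-\mathcal T_\Lambda)^{-1}=\sum_{j\ge0}\zeta^{-j-1}\mathcal T_\Lambda^j\Pi-\sum_{j<0}\zeta^{-j-1}\mathcal T_\Lambda^j(I-\Pi). \tag{9}$$
Each term has norm at most $2C_0/|\zeta|$, and the norms sum to at most
$$\frac{2C_0}{|\zeta|-p}+\frac{2C_0}{q-|\zeta|}.$$

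Put $\tilde p=p+8C_0a$ and $\tilde q=q-8C_0a$. For small $\varepsilon_*$ we have $\tilde p<\tilde q$. On the annulus $\tilde p\le|\zeta|\le\tilde q$ the sum above is at most $1/(2a)$. Hence $R(\zeta)=(\zeta-\mathcal T_\Gamma)^{-1}$ exists there, with
$$R=R_0+R_0(\mathcal T_\Gamma-\mathcal T_\Lambda)R,\qquad\|R\|\le2\|R_0\|. \tag{10}$$

Let $\tilde\Pi=\frac1{2\pi i}\oint R(\zeta)\,d\zeta$, the integral being over a circle $|\zeta|=\text{const}$ in this annulus. By the Riesz decomposition theorem [14, III.6.4], $\tilde\Pi$ is a projection commuting with $\mathcal T_\Gamma$, and it separates the spectrum inside the circle from the spectrum outside. Thus $R$ has the expansion (9) with $\mathcal T_\Gamma,\tilde\Pi$ in place of $\mathcal T_\Lambda,\Pi$.

*Distance.* Integrating (10) over $|\zeta|=(p+q)/2$ gives $\|\tilde\Pi-\Pi\|\le Ca$.

*Rates.* Fix $|\zeta|\in[\tilde p,\tilde q]$, and let $m<\infty$ be the supremum of the norms of the terms of the Laurent series of $R$. Comparing coefficients in (10) gives $m\le2C_0/|\zeta|+m/2$. Taking $|\zeta|=\tilde p$ and $|\zeta|=\tilde q$, we obtain
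$$\|\mathcal T_\Gamma^j\tilde\Pi\|\le4C_0\tilde p^{\,j}\quad(j\ge0),\qquad\|\mathcal T_\Gamma^{-j}(I-\tilde\Pi)\|\le4C_0\tilde q^{\,-j}\quad(j\ge1). \tag{11}$$

*The projection acts pointwise.* Conjugating $\mathcal T_\Gamma$ by multiplication by $e^{2\pi ik\cdot\theta}$ multiplies it by a scalar of modulus one. This does not change the Riesz projection of a disc centered at $0$. So $\tilde\Pi$ commutes with multiplication by trigonometric polynomials, which are dense in $\mathcal A_{\rho-\delta}$ by Fejér's theorem.

Therefore $\tilde\Pi$ is multiplication by the analytic matrix whose columns are the images of the constant basis vectors. This matrix is real on $\mathbb T^d$, because $\mathcal T_\Gamma$ commutes with $w(\theta)\mapsto\overline{w(\bar\theta)}$. Testing on constant vectors turns the operator bounds above into bounds on matrix functions.

The two choices of $(p,q,\Pi)$ give nested Riesz projections $\tilde\Pi_1,\tilde\Pi_2$. Put
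$$\tilde\Pi_s=\tilde\Pi_1,\qquad\tilde\Pi_c=\tilde\Pi_2-\tilde\Pi_1=\tilde\Pi_2(I-\tilde\Pi_1),\qquad\tilde\Pi_u=I-\tilde\Pi_2 .$$
By (11), for small $\varepsilon_*$ these form a trichotomy for $\Gamma$, with constant at most $C$ and rates
$$\lambda_-+8C_0a,\qquad\lambda_c^--8C_0a,\qquad\lambda_c^++8C_0a,\qquad\lambda_+-8C_0a .$$
This completes the proof of the Theorem. ∎

## 7. The loss in (4) is sharp

This section is not needed for the proof. Take $d=1$, $n=2$, $\rho=1$ and $\frac12\le\lambda<1$. Let $\omega$ be the golden mean, so that $\tau=1$. With $\Omega=dx_1\wedge dp_1+dx_2\wedge dp_2$, put
$$f_\mu(x_1,p_1,x_2,p_2)=(x_1+p_1,\ \lambda p_1+\mu,\ x_2+p_2',\ p_2'),\qquad p_2'=\lambda p_2+16\sin2\pi x_2 .$$
Let $k\ge3$ be a Fibonacci number, $\delta=1/k$, $u=a\cos2\pi k\theta$ with $a>0$, and $v=u^+-u$. Take
$$K_0=(\theta+u,\ \omega+v,\ 0,\ 0),\qquad\mu_0=(1-\lambda)\omega .$$

The matrix $A_0$ is constant and has an exact trichotomy with rates $\frac1{100},\frac14,2,10$. As $a\to0$,
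$$\mathcal S\to\begin{pmatrix}1&0\\\lambda-1&1\end{pmatrix}.$$
So for sufficiently small $a$, all hypotheses hold with constants independent of $k$ and $\lambda$.

The error is $e_0=(0,\lambda v-v^+,0,0)$. Since $|\zeta_k-1|\le C\delta$,
$$\mathcal E:=\|e_0\|_1\le Cae^{2\pi k}\,\delta\,(\delta+1-\lambda)\le Cae^{2\pi k}/\ell(\delta).$$

For any exact solution, $p_1^+=\lambda p_1+\mu$ forces $p_1$ to be constant. If the solution is homotopic to $K_0$, then $x_1^+=x_1+p_1$ forces $x_1=\theta+\text{const}$. The $k$-th Fourier coefficient of the first component of $K_e-K_0$ is therefore $-a/2$, and
$$\|K_e-K_0\|_{1-2\delta}\ge\tfrac a2\,e^{2\pi k-4\pi}\ge C^{-1}\ell(\delta)\mathcal E .$$
Thus (4) is attained in this family, up to a constant. Choosing $1-\lambda=\delta$ gives $\ell(\delta)=\delta^{-2}$, so no bound $C\mathcal E\delta^{-\tau}$ can hold uniformly in $\lambda$.
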